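# Optimal recovery of a deformation from one sample of an isotropic Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** One realization of $Z\circ f$ is observed on a grid of mesh $1/n$ in a domain $\Omega\subset\mathbb R^d$, where $Z$ is a rough isotropic Gaussian field. Anderes and Chatterjee proved that a planar $C^3$ diffeomorphism $f$ can be estimated consistently on interior subdomains. We construct an estimator that is strongly consistent on all of $\Omega$ for every locally quasiconformal $f$ and every $d\ge2$, with no smoothness assumption on the covariance. This answers their open question. We then find the minimax rate in the supremum norm, up to the boundary, for $C^s$ deformations with $s\ge2$. It is $(\log n)/n$ in the plane and $(n^{-d}\log n)^{s/(2s+d-2)}$ for $d\ge3$. We also find the minimax rate when the covariance is unknown.

## 1. Introduction

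Let $Z$ be a Gaussian field on $\mathbb R^d$, $d\ge2$, with constant mean and covariance $K(x-y)=R(|x-y|)$. Put $V=R(0)-R$, and assume throughout that
$$V(t)/t^\alpha\to1\quad(t\downarrow0),\qquad 0<\alpha<2. \tag{1}$$
Let $\Omega$ be a connected open set. We observe $Y=Z\circ f$ on $\Omega_n=\Omega\cap n^{-1}\mathbb Z^d$. The law of $Y$ is unchanged if $f$ is replaced by $\rho\circ f$, where $\rho$ is a rigid motion (a rotation followed by a translation).

### Previous results

The strongest result I know for general nonparametric $f$ is Theorem 3 of Anderes and Chatterjee [3]. There $d=2$, $\alpha$ is known, $\Omega$ is bounded and simply connected, and $f$ is an orientation-preserving $C^3$ diffeomorphism. The covariance satisfies, for some $\gamma>0$,
$$V(t)=t^\alpha+o(t^{\alpha+\gamma}),\qquad V\in C^4(0,\infty),\qquad V^{(4)}(t)=O(t^{\alpha-4})\quad(t\downarrow0). \tag{2}$$
For each simply connected $U\Subset\Omega$, they construct an estimator on $U$ that converges almost surely to $f$, up to a rigid motion, uniformly on compact subsets of $U$. They give no rate, and they leave open whether an estimator can be constructed on all of $\Omega$.

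Related work has a different scope. Guyon and Perrin [12] treat a restricted class of deformations, Clerc and Mallat [7] estimate local deformation parameters, and Anderes and Stein [4] give a method without a consistency proof. Anderes [2] treats linear deformations of Matérn fields. Fournier [8] studies identification from excursion sets of smooth fields. Sharp rates are known in stationary parametric models; see Simas and Wallin [15].

### New results

Let $\mathcal Q$ be the class of *locally quasiconformal* maps. These are the continuous injective $f\in W^{1,d}_{\rm loc}(\Omega;\mathbb R^d)$ such that on each open $O\Subset\Omega$ we have $|Df|^d\le\Lambda_O\det Df$ a.e., for some constant $\Lambda_O$. The class contains all orientation-preserving $C^1$ or locally bi-Lipschitz embeddings.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be any connected open set, and assume only (1). There are estimators $\hat f_n\in\mathcal Q$, which use $R$ only through $\alpha$, with the following property. For every $f\in\mathcal Q$, almost surely, there are rigid motions $\rho_n$ such that $\rho_n\circ\hat f_n\to f$ uniformly on every compact subset of $\Omega$.*

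In the plane we may normalize $\hat f_n$ so that two fixed points are sent to $0$ and to the positive axis. Then $\hat f_n$ converges to a fixed $e^{i\theta}f+c$, as in [3]. Thus Theorem 1 answers the open question of [3]. It also removes (2), simple connectivity, the $C^3$ assumption, and the restriction to the plane.

For rates, let $\Omega$ be bounded and satisfy the *cone condition*: each point of $\Omega$ is the vertex of a congruent copy, contained in $\Omega$, of a fixed bounded open circular cone. Every bounded Lipschitz domain qualifies. The loss is
$$\mathsf d(f,g)=\inf_{\rho\ {\rm rigid}}\ \sup_\Omega|f-\rho\circ g|.$$

Fix a closed ball $B\supset\overline\Omega$ and numbers $s\ge2$, $L>1$, $\gamma>0$. Put $s_0=\lceil s\rceil-1$. Let $\mathcal F=\mathcal F_s(L)$ consist of the maps $f:B\to\mathbb R^d$ with $\det Df>0$ and
$$|f(x)-f(y)|\ge\frac{|x-y|}L,\qquad |D^jf|\le L\quad(1\le j\le s_0),\qquad |D^{s_0}f(x)-D^{s_0}f(y)|\le L|x-y|^{s-s_0}.$$
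Norms of derivatives are operator norms, so $\mathcal F$ is invariant under $f\mapsto\rho\circ f$.

Let $k\ge2$ be the least integer with $4k>d+2\alpha$. Let $\mathcal R(A)$ be the set of isotropic covariances with $V\in C^{2k}(0,\infty)$ and
$$|V(t)-t^\alpha|\le At^{\alpha+\gamma},\qquad |V^{(2k)}(t)|\le At^{\alpha-2k}\qquad(0<t\le2L\operatorname{diam}\Omega).$$
For $d\le4$ we have $k=2$, so every covariance satisfying (2) belongs to some $\mathcal R(A)$.

Write $\langle\xi\rangle=1+|\xi|$. Call $R$ *regular* if $V\in C^\infty(0,\infty)$, $V^{(j)}(t)=O(t^{\alpha-j})$ as $t\downarrow0$ for every $j$, and $K$ has a spectral density $S(\xi)\ge c\langle\xi\rangle^{-d-\alpha}$. Matérn covariances of smoothness $\alpha/2$ are regular. So is $e^{-t^\alpha}$, by the asymptotics of stable densities [5]. Set
$$r_n=\frac{\log n}{n}\quad(d=2),\qquad r_n=\Big(\frac{\log n}{n^d}\Big)^{s/(2s+d-2)}\quad(d\ge3).$$

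**Theorem 2.** *The following hold for all large $n$.*

*(a) Known covariance. For each $R\in\mathcal R(A)$ there is an estimator with $\sup_{f\in\mathcal F}\mathbb E\,\mathsf d(\hat f_n,f)\le Cr_n$. If $R$ is also regular, then*
$$\inf_{\hat f_n}\sup_{f\in\mathcal F}\mathbb E\,\mathsf d(\hat f_n,f)\asymp r_n.$$

*(b) Unknown covariance. There is an estimator, using $R$ only through $\alpha$, with risk at most $C(r_n+n^{-\gamma})$ uniformly over $\mathcal R(A)\times\mathcal F$. If $A$ is large enough, then*
$$\inf_{\hat f_n}\sup_{R\in\mathcal R(A)}\sup_{f\in\mathcal F}\mathbb E\,\mathsf d(\hat f_n,f)\asymp r_n+n^{-\gamma}.$$

*Both upper bounds also hold for the loss itself with probability at least $1-n^{-2}$, and hence almost surely for all large $n$.*

**Theorem 3.** *For $d=2$ there is an estimator, using neither $R$ nor $\alpha$, such that $\mathsf d(\hat f_n,f)=O_P\big((n^{-1}+n^{-\gamma})\log n\big)$ uniformly over $\mathcal R(A)\times\mathcal F$.*

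So when $\gamma\ge1$, the optimal planar rate is attained without knowing $\alpha$.

The estimators are defined by minimization over function classes, and I make no claim about their computational cost. I do not determine the rates for $s<2$.

### Method and credit

We use power variations (see [11]) of order $4/\alpha$ instead of quadratic variations. Their means are, to leading order, *linear* in the metric $G_f=Df^{\mathsf T}Df$. Theorem 1 then follows from the rigidity theorem of Friesecke, James and Müller [9].

Theorem 2 needs a stability estimate in which the metric is measured in a norm of negative order (Proposition 5). This is in the spirit of nonlinear Korn inequalities [6], which use stronger norms. Its proof uses an integral representation of Reshetnyak's type [14] and the classical device of linearizing at the midpoint of two maps. The concentration lemma iterates a Gaussian moment inequality, as in Adamczak and Wolff [1].

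## 2. Power variations

Let $\mathcal H=\{e_i\}\cup\{e_i+e_j:i<j\}$. The matrices $hh^{\mathsf T}$, $h\in\mathcal H$, form a basis of the symmetric matrices. Hence a symmetric matrix $E$ is a linear function of the numbers $h^{\mathsf T}Eh$.

For an order $k\ge1$, put $c_j=(-1)^j\binom kj$ and
$$\Delta_hY(x)=\sum_{j=0}^kc_jY(x+jh/n),\qquad \lambda=-2\sum_{i<j}c_ic_j(j-i)^\alpha.$$
We have $\lambda>0$, since $\lambda/2$ is the variance of a $k$th difference of fractional Brownian motion. Define
$$X_h(x)=\frac{n^2|\Delta_hY(x)|^{4/\alpha}}{\lambda^{2/\alpha}\,\mathbb E|N(0,1)|^{4/\alpha}}.$$
Suppressing $h$, write
$$D_jf(x)=n\{f(x+jh/n)-f(x+(j-1)h/n)\},\qquad \mathbf p_f=(D_1f,\dots,D_kf).$$
Then $\mathbb EX_h(x)=\Phi_n^V(\mathbf p_f(x))$, where
$$\Phi_n^V(p_1,\dots,p_k)=\Big|\frac{2n^\alpha}{\lambda}\sum_{i<j}c_ic_jV\Big(\frac{|p_{i+1}+\dots+p_j|}{n}\Big)\Big|^{2/\alpha}. \tag{3}$$
Let $\Phi$ denote (3) with $t^\alpha$ in place of $V(t)$. It does not depend on $n$, and $\Phi(p,\dots,p)=|p|^2$.

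**Lemma 4.** *Let $(\xi_1,\dots,\xi_N)$ be centered Gaussian with unit variances and covariance $\Sigma$. Let $F=\sum_ia_i|\xi_i|^{4/\alpha}$. For $p\ge\max(2,\log N)$,*
$$\|F-\mathbb EF\|_p\le C_\alpha\sqrt p\,\Big(\sum_{i,j}|a_ia_j|\Sigma_{ij}^2\Big)^{1/2}+C_\alpha p^{2/\alpha}\max_i\sum_j|\Sigma_{ij}a_j|.$$

*Proof.* The function $\varphi(t)=|t|^{4/\alpha}$ is $C^2$. Regard $F$ as a function of a standard Gaussian vector $W$, with $\xi=\Sigma^{1/2}W$. The Maurey–Pisier inequality [13] gives $\|u-\mathbb Eu\|_p\le C\sqrt p\,\||\nabla u|\|_p$ for locally Lipschitz $u$. Applying it to $F$ and then to $|\nabla F|$ yields
$$\|F-\mathbb EF\|_p\le C\sqrt p\,(\mathbb E|\nabla F|^2)^{1/2}+Cp\,\big\|\,\|D^2F\|_{\rm op}\big\|_p.$$

We have $\mathbb E|\nabla F|^2=\sum a_ia_j\Sigma_{ij}\mathbb E\varphi'(\xi_i)\varphi'(\xi_j)$. Since $\varphi'$ has Gaussian mean zero, its Hermite expansion gives $|\mathbb E\varphi'(\xi_i)\varphi'(\xi_j)|\le C|\Sigma_{ij}|$. This bounds the first term.

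Next, $D^2F=\Sigma^{1/2}\operatorname{diag}(a_i\varphi''(\xi_i))\Sigma^{1/2}$. Its norm is at most $\max_i|\varphi''(\xi_i)|$ times the spectral radius of $\Sigma\operatorname{diag}(|a_i|)$. That radius is at most the largest absolute row sum. Finally, $\|\max_i|\varphi''(\xi_i)|\|_p\le CN^{1/p}p^{2/\alpha-1}$. ∎

## 3. Proof of Theorem 1

In this section we take $k=1$. We use the following standard facts [17, 10]. Inverses and compositions of locally quasiconformal maps are locally quasiconformal. The chain rule and the change of variables formula hold for them, and their Jacobians are positive a.e. On each compact set their derivatives lie in $L^q$ for some $q>d$. In particular, $f$ and $f^{-1}$ are Hölder continuous on compact sets.

**Step 1: isotropy forces decorrelation.** Isotropy gives $K(z)=\int_0^\infty J(\omega z)\,\nu(d\omega)$, where $\nu$ is a finite measure and $J$ is the Fourier transform of the uniform probability measure on the unit sphere. Since $d\ge2$, the function $J$ and its derivatives of order at most two are $O(\langle z\rangle^{-1/2})$.

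By (1) and boundedness, $V(t)\le Ct^\alpha$ for all $t$. Since $J\le1/2$ outside a ball, it follows that $\nu([\omega,\infty))\le C\omega^{-\alpha}$ for all $\omega>0$. Fix $0<\eta<\min(1/2,2-\alpha)$. Summing over dyadic intervals gives
$$\int_{(0,\infty)}\min(1,\omega t)^2\omega^{-\eta}\,\nu(d\omega)\le Ct^{\alpha+\eta}.$$

Suppose $|u|+|v|\le|z|/2$. The mixed difference of $J(\omega\,\cdot)$ at $z$ with steps $u$ and $-v$ is bounded by
$$C(\omega|z|)^{-\eta}\min(1,\omega|u|)\min(1,\omega|v|).$$
Integrate, apply Cauchy–Schwarz, and use (1) for the variances. For small nonzero $u,v$ we obtain
$$\big|\operatorname{corr}\big(Z(z+u)-Z(z),\,Z(v)-Z(0)\big)\big|\le C\big(|u||v|/|z|^2\big)^{\eta/2}.$$

On a compact subset of $\Omega$ we have $c|x-y|^{1/\theta}\le|f(x)-f(y)|\le C|x-y|^\theta$ for some $\theta\in(0,1)$. Therefore, on that set and for large $n$,
$$|\operatorname{corr}(\Delta_hY(x),\Delta_hY(y))|\le Cn^{-\theta\eta/2}\qquad\text{if }|x-y|\ge n^{-\theta^2/2}. \tag{4}$$

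**Step 2: estimating the metric.** Tile $\mathbb R^d$ by grid-aligned half-open cubes of side $\lceil n/\log n\rceil/n$, called blocks. On a block whose $2/n$-neighborhood lies in $\Omega$, define a symmetric matrix $\hat G_n$ by letting $h^{\mathsf T}\hat G_nh$ be the average of $X_h$ over the grid points of the block. Elsewhere put $\hat G_n=I$. We claim that
$$\hat G_n\to G_f\quad\text{in }L^{d/2}_{\rm loc}(\Omega)\text{ almost surely}. \tag{5}$$

Work on a compact set, with $Df\in L^q$, $q>d$, on a neighborhood of it. Extend grid functions as constants on grid cells. Morrey's inequality gives
$$|D_1f(x)|^q\le Cn^d\int_{B(x,2/n)}|Df|^q.$$
So the linear maps $f\mapsto D_1f$ are uniformly bounded from $W^{1,q}$ to $L^q$. Approximating $f$ by smooth maps shows that $D_1f\to\partial_hf$ in $L^q$.

By (1) and (3), $\mathbb EX_h=(1+o(1))|D_1f|^2$ uniformly. Hence $\mathbb EX_h\to h^{\mathsf T}G_fh$ in $L^{q/2}$. Block averaging is a contraction on $L^{q/2}$ and converges strongly to the identity. Thus $\mathbb E\hat G_n\to G_f$ in $L^{q/2}$.

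On each block, $h^{\mathsf T}\hat G_nh$ has the form in Lemma 4, with $0\le a_x\le C(\log n)^dn^{-d}\,\mathbb EX_h(x)$. Since $q/2>1$, Hölder's inequality gives
$$\sum_ya_y\le C(\log n)^d,\qquad \sum_{|y-x|<n^{-\theta^2/2}}a_y\le C(\log n)^dn^{-(d\theta^2/2)(1-2/q)}.$$
Together with (4), this shows that both sums in Lemma 4 are $O(n^{-\epsilon})$ for some $\epsilon>0$. Take $p$ to be a large multiple of $\log n$. Markov's inequality, a union bound over the $O((\log n)^d)$ blocks, and Borel–Cantelli show that $\hat G_n-\mathbb E\hat G_n\to0$ uniformly on the compact set, almost surely. Exhausting $\Omega$ proves (5).

Let $U_f=G_f^{1/2}$, and let $\hat U_n$ be the square root of the positive part of $\hat G_n$. Since $|\hat U_n-U_f|\le C|\hat G_n-G_f|^{1/2}$, we have $\hat U_n\to U_f$ in $L^d_{\rm loc}$ almost surely.

**Step 3: the estimator.** Fix a metric $\varrho$ for the separable space $L^d_{\rm loc}(\Omega)$ of matrix fields. Fix $g_1,g_2,\ldots\in\mathcal Q$ such that $\{U_{g_i}\}$ is dense in $\{U_g:g\in\mathcal Q\}$. Let $\hat f_n$ be the first $g_i$ that minimizes $\varrho(U_{g_i},\hat U_n)$ to within $1/n$. Then, almost surely,
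$$\varrho(U_{\hat f_n},U_f)\le2\varrho(\hat U_n,U_f)+1/n\to0.$$

**Step 4: rigidity.** Put $v_n=\hat f_n\circ f^{-1}$ on $f(\Omega)$. By polar decomposition,
$$\operatorname{dist}(Dv_n\circ f,SO(d))\le|U_{\hat f_n}-U_f|\,|U_f^{-1}|.$$
On $O\Subset\Omega$, quasiconformality gives $|U_f^{-1}|^d\det Df\le\Lambda_O^{d-1}$. Changing variables,
$$\int_{f(O)}\operatorname{dist}(Dv_n,SO(d))^d\le\Lambda_O^{d-1}\int_O|U_{\hat f_n}-U_f|^d\to0. \tag{6}$$

Theorem 3.1 of [9] states that on a bounded connected Lipschitz domain $O'$, every $v\in W^{1,2}(O';\mathbb R^d)$ satisfies
$$\min_{Q\in SO(d)}\|Dv-Q\|_{L^2(O')}\le C_{O'}\|\operatorname{dist}(Dv,SO(d))\|_{L^2(O')}.$$
Exhaust $f(\Omega)$ by such domains $O_1\Subset O_2\Subset\cdots$. By (6) and Poincaré's inequality, there are rigid motions $\sigma_{n,i}$ with $\|v_n-\sigma_{n,i}\|_{L^2(O_i)}\to0$. The affine maps $\sigma_{n,i}-\sigma_{n,1}$ tend to zero in $L^2(O_1)$, and hence on every bounded set. So with $\rho_n=\sigma_{n,1}^{-1}$ we have $\rho_n\circ v_n\to\mathrm{id}$ in $L^2_{\rm loc}$.

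Each $v_n$ is a homeomorphism, so its coordinates satisfy the maximum and minimum principles. Morrey's inequality on spheres, integrated over the radius, then gives the classical bound
$$\big(\operatorname{osc}_{B(y,t)}v_n\big)^d\log(t_0/t)\le C\int_{B(y,t_0)}|Dv_n|^d\qquad(t<t_0).$$
By (6), the right side is locally bounded uniformly in $n$. Thus the maps $\rho_n\circ v_n$ are locally equicontinuous, and they converge locally uniformly to the identity. Composing with $f$ proves Theorem 1. ∎

## 4. The upper bounds

From now on, $k$ is as in the definition of $\mathcal R(A)$ and $n$ is large. In this section, constants are uniform over $\mathcal F$ and $\mathcal R(A)$, and $\|\cdot\|$ is the supremum norm on $\Omega$. Put
$$b=(n^{-d}\log n)^{1/(2s+d-2)}.$$
Then $b^s\le r_n$, and $nb$ grows at least like a positive power of $n$.

### 4.1 Test functions

By the cone condition, there are finitely many bounded open convex cones $\mathcal C_l$ with vertex $0$ such that the closed sets $F_l=\{x\in\overline\Omega:x+\mathcal C_l\subset\Omega\}$ cover $\overline\Omega$. Choose open cubes $Q_l\Subset\mathcal C_l$. Then
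$$\operatorname{dist}(x+tz,\Omega^c)\ge ct\qquad(x\in F_l,\ z\in Q_l,\ 0<t\le1).$$

Fix $l$. Choose $\theta\in C_c^\infty(Q_l)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. For $x\in F_l$, put
$$M_ta(x)=\int\theta(z)\,a(x+tz)\,dz.$$
Let $w=f-g$ with $f,g\in\mathcal F$. Taylor's theorem gives $M_bw=w+O(b^s)$ and $M_bDw=Dw+O(b^{s-1})$ on $F_l$. Integration by parts gives $|M_bDw|\le C\|w\|/b$. Hence
$$\|Dw\|\le Cb^{-1}(\|w\|+b^s). \tag{7}$$

For a smooth vector field $a$, let $e=e(a)=(Da+Da^{\mathsf T})/2$. Since $z_j\theta$ has integral zero, $z_j\theta=-\sum_m\partial_m\eta_{jm}$ for some $\eta_{jm}\in C_c^\infty(Q_l)$. Therefore
$$\frac d{dt}M_ta_i(x)=t\sum_{j,m}\int\eta_{jm}(z)\,(\partial_j\partial_ma_i)(x+tz)\,dz.$$
Substitute the identity $\partial_j\partial_ma_i=\partial_je_{im}+\partial_me_{ij}-\partial_ie_{jm}$ and integrate by parts again, which cancels the factor $t$. We obtain fixed $\zeta_h\in C_c^\infty(Q_l;\mathbb R^d)$ such that
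$$\frac d{dt}M_ta(x)=\sum_{h\in\mathcal H}\int\zeta_h(z)\,h^{\mathsf T}e(a)(x+tz)h\,dz.$$
Integrating over $b\le t\le1$ gives
$$M_1a(x)-M_ba(x)=\sum_h\int_\Omega\kappa_h^b(y-x)\,h^{\mathsf T}e(a)(y)h\,dy,\qquad \kappa_h^b(y)=\int_b^1t^{-d}\zeta_h(y/t)\,dt. \tag{8}$$
By mollification, (8) holds for Lipschitz $a$. The kernels $\kappa_h^b$ converge in $L^1(\mathbb R^d)$ as $b\to0$.

Fix also $\phi_1,\phi_2,\ldots\in C_c^\infty(\Omega)$ with $\|\phi_j\|_{C^1}\le1$ and with span dense in $W_0^{1,1}(\Omega)$. Let $\Psi_n$ consist of:

- the components of $\kappa_h^b(\cdot-x)$, for every $l$, every $h$, and every $x$ in a minimal $b^s$-net of $F_l$;
- those $\phi_j$, $j\le n$, whose supports are at distance at least $b$ from $\Omega^c$.

Then $|\Psi_n|\le n^C$. Each $\psi\in\Psi_n$ is supported at distance at least $cb$ from $\Omega^c$, and for some $x_\psi\in\overline\Omega$,
$$|\psi(y)|\le C(b+|y-x_\psi|)^{1-d},\qquad|\nabla\psi(y)|\le C(b+|y-x_\psi|)^{-d}. \tag{9}$$
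Write $\langle u,\psi\rangle_n=n^{-d}\sum_{x\in\Omega_n}u(x)\psi(x)$. By (9), $\langle1,|\psi|\rangle_n\le C$. Since $nb\to\infty$, the statistics $\langle X_h,\psi\rangle_n$ use only observations in $\Omega$.

### 4.2 Stability in a weak norm

**Proposition 5.** *For large $n$ and all $f,g\in\mathcal F$,*
$$\mathsf d(f,g)\le C\big(N_n(f,g)+b^s\big),\qquad N_n(f,g)=\max_{h\in\mathcal H,\ \psi\in\Psi_n}\Big|\int\psi\,h^{\mathsf T}(G_f-G_g)h\Big|.$$

*Proof.* Suppose not. Then, along a sequence $n\to\infty$, there are pairs $f,g\in\mathcal F$ with
$$N_n(f,g)+b^s=o(\delta),\qquad\delta=\mathsf d(f,g).$$
We omit the sequence index and pass to subsequences freely. Applying rigid motions, assume that $f$ vanishes at a fixed point and that $w=f-g$ satisfies $\|w\|=\delta$.

*The two maps have the same limit.* The numbers $\delta$ are bounded, so we may assume $f\to f_*$ and $g\to g_*$ in $C^1(B)$, with $f_*,g_*\in\mathcal F$. Testing against the $\phi_j$ gives $G_{f_*}=G_{g_*}$ on $\Omega$. So $g_*\circ f_*^{-1}$ has derivative in $SO(d)$ on the connected set $f_*(\Omega)$, and it is a rigid motion. Hence $\delta\to0$ and $f_*=g_*$ on $\overline\Omega$.

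*The maps $w/\delta$ are precompact.* Put $m=(f+g)/2$ and $a=Dm^{\mathsf T}w$. We have the exact identities
$$h^{\mathsf T}(G_f-G_g)h=2\,\partial_hm\cdot\partial_hw,\qquad h^{\mathsf T}e(a)h=\partial_hm\cdot\partial_hw+w\cdot\partial_h^2m. \tag{10}$$
Since $Dm$ is uniformly Lipschitz, $M_ba=a+O(b\delta+b^s)$ on $F_l$. Thus (8) gives, uniformly for $x$ in the net of $F_l$,
$$\frac{a(x)}\delta=M_1\Big(\frac a\delta\Big)(x)-\sum_h\int_\Omega\kappa_h^b(y-x)\Big(\frac w\delta\cdot\partial_h^2m\Big)(y)\,dy+o(1). \tag{11}$$
Extend the integrands by zero outside $\Omega$. The displayed terms on the right are then convolutions of uniformly bounded functions with kernels that converge in $L^1$. They are therefore uniformly bounded and equicontinuous in $x$.

The fields $a$ are uniformly Lipschitz, and the net has mesh $b^s=o(\delta)$. So (11) holds uniformly on all of $F_l$. By Arzelà–Ascoli, $a/\delta$ converges uniformly on each $F_l$ along a subsequence. Since $Dm\to Df_*$ uniformly on $\overline\Omega$, it follows that $w/\delta$ converges uniformly on $\overline\Omega$ to a continuous map $u$.

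*The limit is an infinitesimal rigid motion.* By (10), $\int\phi_j\,\partial_hm\cdot\partial_h(w/\delta)\to0$ for each $j$. Integrate by parts and use the weak-* convergence $D^2m\to D^2f_*$ in $L^\infty(\Omega)$. This gives
$$\int_\Omega\partial_h(\psi\,\partial_hf_*)\cdot u=0 \tag{12}$$
for $\psi=\phi_j$, and hence for all $\psi\in W_0^{1,1}(\Omega)$.

Let $\sigma$ be a smooth symmetric matrix field with compact support in $f_*(\Omega)$. Write
$$(\det Df_*)\,(Df_*)^{-1}(\sigma\circ f_*)(Df_*)^{-\mathsf T}=\sum_h\psi_h\,hh^{\mathsf T},$$
where the $\psi_h$ are Lipschitz with compact support in $\Omega$. Then
$$\int_{f_*(\Omega)}(u\circ f_*^{-1})\cdot\operatorname{div}\sigma=\sum_h\int_\Omega\partial_h(\psi_h\,\partial_hf_*)\cdot u.$$
For smooth $u$ this identity follows by integration by parts and change of variables, and it extends to continuous $u$ by approximation. By (12), the right side vanishes. So $e(u\circ f_*^{-1})=0$ as a distribution on a connected open set. Consequently $u=Pf_*+c$ for a skew-symmetric matrix $P$ and a vector $c$.

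The rigid motions $\rho(y)=e^{\delta P}y+\delta c$ now satisfy
$$\|f-\rho\circ g\|=\|w-\delta(Pg+c)\|+O(\delta^2)=o(\delta).$$
This contradicts the definition of $\delta$. ∎

### 4.3 Passing to the grid

Let $R\in\mathcal R(A)$. The Landau–Kolmogorov interpolation inequality on $[t/2,t]$ gives, for $0<t\le2L\operatorname{diam}\Omega$,
$$|V^{(j)}(t)|\le Ct^{\alpha-j}\quad(j\le2k),\qquad|(V(t)-t^\alpha)^{(j)}|\le Ct^{\alpha-j+\gamma/2}\quad(j\le2). \tag{13}$$

For $f\in\mathcal F$, the map $\mathbf p_f$ is uniformly Lipschitz. Its values are within $C/n$ of the set $\mathcal D=\{(p,\dots,p):1/L\le|p|\le2L\}$. On a fixed neighborhood of $\mathcal D$, the function $\Phi$ is smooth and positive, and
$$\|\Phi_n^V-\Phi\|_{C^0}\le Cn^{-\gamma},\qquad\|\Phi_n^V-\Phi\|_{C^2}\le Cn^{-\gamma/2}. \tag{14}$$
In particular,
$$n^\alpha\operatorname{Var}\Delta_hY(x)=\lambda|\partial_hf(x)|^\alpha+O(n^{-1}+n^{-\gamma}). \tag{15}$$

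Define the fitted mean by $\mu_{g,h}=\Phi_n^V(\mathbf p_g)$ in case (a) of Theorem 2, and by $\mu_{g,h}=\Phi(\mathbf p_g)$ in case (b).

**Proposition 6.** *In both cases, for large $n$ and all $f,g\in\mathcal F$,*
$$\mathsf d(f,g)\le C\Big(\max_{h,\psi}|\langle\mu_{f,h}-\mu_{g,h},\psi\rangle_n|+b^s\Big).$$

*Proof.* Rigid motions do not change $\mu_{g,h}$, so assume that $w=f-g$ has $\|w\|=\mathsf d(f,g)$. We show that
$$\Big|\langle\mu_{f,h}-\mu_{g,h},\psi\rangle_n-\int\psi\,h^{\mathsf T}(G_f-G_g)h\Big|\le C\log n\,\big(n^{-1}\|Dw\|+n^{-\gamma/2}\|w\|\big). \tag{16}$$
By (7), the right side is $o(1)(\|w\|+b^s)$. It can therefore be absorbed in Proposition 5, which gives the result.

Differentiating (3) shows that $\partial_{p_j}\Phi(p,\dots,p)=2\beta_jp$ for constants $\beta_j$. They sum to $1$ because $\Phi(p,\dots,p)=|p|^2$. Using a cutoff, we can thus write, near $\mathcal D$,
$$\Phi=\sum_j\beta_j|p_j|^2+\Gamma,\qquad\Phi_n^V=\Phi+\Gamma_n.$$
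Here $\Gamma$ and $\Gamma_n$ are compactly supported $C^2$ functions on $(\mathbb R^d)^k$, $\nabla\Gamma$ vanishes on the diagonal, and $\|\Gamma_n\|_{C^2}\le Cn^{-\gamma/2}$.

We record two estimates. Let $\Theta=\psi a$, where $a$ is a vector field with supremum norm and Lipschitz constant $O(1)$. By (9), for $|z|\le C/n$,
$$n^{-d}\sum_x|\Theta(x+z)-\Theta(x)|\le\frac{C\log n}n,\qquad\int|D\Theta|\le C\log n. \tag{17}$$
Summation by parts then gives, for any map $u$,
$$\Big|n^{-d}\sum_x\Theta(x)\cdot D_ju(x)\Big|\le C\log n\,\sup|u|. \tag{18}$$
The sums run over the grid, and the supremum is over a $C/n$-neighborhood of the support of $\psi$.

*The term $\Gamma$.* The segment from $\mathbf p_g(x)$ to $\mathbf p_f(x)$ stays within $C/n$ of the diagonal. Hence $|\Gamma(\mathbf p_f)-\Gamma(\mathbf p_g)|\le Cn^{-1}\|Dw\|$.

*The term $\Gamma_n$,* which occurs only in case (a). Integrating along the same segment gives $\Gamma_n(\mathbf p_f)-\Gamma_n(\mathbf p_g)=\sum_ja_j\cdot D_jw$. Each $a_j$ has supremum norm and Lipschitz constant $O(n^{-\gamma/2})$. By (18), this term contributes $O(n^{-\gamma/2}\log n\,\|w\|)$.

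*The main terms.* We have
$$|D_jf|^2-|D_jg|^2=\partial_h(f+g)\cdot D_jw+O(n^{-1}\|Dw\|).$$
Put $\Theta=\psi\,\partial_h(f+g)$, and for $z\in[0,1/n]^d$ put
$$I(z)=n^{-d}\sum_x\Theta(x+z)\cdot D_jw(x+z).$$
By (17), and by (18) with $u=w(\cdot+z)-w$, we have $|I(z)-I(0)|\le Cn^{-1}\log n\,\|Dw\|$.

The average of $I(z)$ over $z$ is $\int\Theta\cdot D_jw=\int\Theta\cdot\partial_h\bar w$, where $\bar w(x)=\int_{j-1}^jw(x+th/n)\,dt$. On the support of $\Theta$ we have $|\bar w-w|\le Cn^{-1}\|Dw\|$. So integration by parts and (17) let us replace $\bar w$ by $w$, with error $O(n^{-1}\log n\,\|Dw\|)$. Finally, $\int\Theta\cdot\partial_hw=\int\psi\,h^{\mathsf T}(G_f-G_g)h$. Summing with weights $\beta_j$ proves (16). ∎

### 4.4 The stochastic error

**Lemma 7.** *Let $\mathcal E_n=\max_{h,\psi}|\langle X_h-\mathbb EX_h,\psi\rangle_n|$. Then $\mathbb E\,\mathcal E_n\le Cr_n$ and $\mathbb P(\mathcal E_n>Cr_n)\le n^{-2}$.*

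*Proof.* We first show that $\Sigma_{xy}=\operatorname{corr}(\Delta_hY(x),\Delta_hY(y))$ satisfies
$$|\Sigma_{xy}|\le C(1+n|x-y|)^{\alpha-2k}+Cn^{2-2s}. \tag{19}$$
We may assume that $\ell=|x-y|$ exceeds a large multiple of $1/n$.

Suppose $|D^j\varphi|\le M\ell^{-j}$ on the ball $B(f(x),\ell/(4L))$ for $1\le j\le k$. Let $P$ be the Taylor polynomial of degree $s_0$ of $t\mapsto f(x+th)$. For $0\le t\le k/n$, we have $|f(x+th)-P(t)|\le Cn^{-s}$ and $|(\varphi\circ P)^{(k)}(t)|\le CM\ell^{-k}$. Hence
$$|\Delta_h(\varphi\circ f)(x)|\le CM\epsilon,\qquad\epsilon=(n\ell)^{-k}+n^{-s}\ell^{-1}. \tag{20}$$

Now take $\varphi(u)=\sum_jc_jK(u-f(y+jh/n))$. Apply (20) at $y$ to the functions $D^iK(u-\cdot)$, using (13). This gives $|D^i\varphi(u)|\le C\ell^{\alpha-i}\epsilon$ for $i\le k$ and $u\in B(f(x),\ell/(4L))$. A second application of (20), at $x$, bounds the covariance by $C\ell^\alpha\epsilon^2$. Dividing by the standard deviations from (15) proves (19).

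The variable $\langle X_h,\psi\rangle_n$ has the form in Lemma 4, with $|a_x|\le Cn^{-d}(b+|x-x_\psi|)^{1-d}$. Comparing sums with integrals gives $\|a\|_{\ell^1}\le C$ and
$$\|a\|_{\ell^2}^2\le\begin{cases}Cn^{-2}\log n,&d=2,\\ Cn^{-d}b^{2-d},&d\ge3.\end{cases}$$
In both cases $\sqrt{\log n}\,\|a\|_{\ell^2}\le Cr_n$. For $q>2$, similarly,
$$\|a\|_{\ell^q}\le Cb\,(nb)^{-d+d/q}\le Cb^s(nb)^{-d(1/2-1/q)}.$$

Since $4k>d+2\alpha$, the sequence $\langle z\rangle^{\alpha-2k}$ lies in $\ell^{q'}(\mathbb Z^d)$ for some $q'\in(1,2)$. Let $q$ be the conjugate exponent. By (19) and the inequalities of Young and Hölder,
$$\sum_{x,y}|a_xa_y|\Sigma_{xy}^2\le C\|a\|_{\ell^2}^2+Cn^{4-4s},\qquad\max_x\sum_y|\Sigma_{xy}a_y|\le C\|a\|_{\ell^q}+Cn^{2-2s}.$$
Both $\|a\|_{\ell^q}$ and $n^{2-2s}\le b^s(nb)^{-s}$ are smaller than $r_n$ by a power of $n$.

Take $p=C_1\log n$, with $C_1$ large enough that $e^p\ge|\Omega_n|$ and $e^p\ge n^2|\mathcal H||\Psi_n|$. Lemma 4 gives $\|\langle X_h-\mathbb EX_h,\psi\rangle_n\|_p\le Cr_n$. Hence $\|\mathcal E_n\|_p\le eCr_n$, and both claims follow. ∎

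### 4.5 The estimator for Theorem 2

Define
$$\mathcal J_n(g)=\max_{h\in\mathcal H,\ \psi\in\Psi_n}|\langle X_h-\mu_{g,h},\psi\rangle_n|.$$
Let $\hat f_n$ be the first element of a fixed countable dense subset of $\mathcal F$ that minimizes $\mathcal J_n$ to within $r_n$. By Proposition 6,
$$\mathsf d(\hat f_n,f)\le C\big(\mathcal J_n(\hat f_n)+\mathcal J_n(f)+b^s\big)\le C\big(\mathcal J_n(f)+r_n\big). \tag{21}$$
In case (a), $\mathcal J_n(f)=\mathcal E_n$. In case (b), $\mathcal J_n(f)\le\mathcal E_n+Cn^{-\gamma}$ by (14). Lemma 7 now gives all the upper bounds in Theorem 2. ∎

### 4.6 Proof of Theorem 3

Here $d=k=2$. Put $\epsilon_n=n^{-1}+n^{-\gamma}$ and fix a square $Q\Subset\Omega$. For $j=1,2$ let
$$S_j=n^{\alpha-2}\sum_{x\in Q\cap\Omega_n}(\Delta_{je_1}Y(x))^2,\qquad\hat\alpha=\log_2(S_2/S_1).$$
The ratio can be computed without knowing $\alpha$. If $\hat\alpha\notin(0,2)$, reset it to $1$.

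The proofs of (15) and (19) also apply to $h=2e_1$. They give $\mathbb ES_1\asymp1$, $\mathbb ES_2=2^\alpha\mathbb ES_1+O(\epsilon_n)$ and $\operatorname{Var}S_j=O(n^{-2})$. Hence $\hat\alpha-\alpha=O_P(\epsilon_n)$.

Run the estimator of case (b) with $\hat\alpha$ in place of $\alpha$. With $\xi=n^{\alpha/2}\Delta_hY(x)$, the statistic computed with an exponent $\alpha'$ is
$$X_h^{(\alpha')}(x)=c(\alpha')\,n^{2-2\alpha/\alpha'}|\xi|^{4/\alpha'},$$
where $c$ is smooth and positive on $(0,2)$. With probability tending to one, all the $|\xi|$ are at most $n$ and $|\hat\alpha-\alpha|\log n\le1$. On this event, differentiation in $\alpha'$ gives
$$|X_h^{(\hat\alpha)}-X_h|\le C|\hat\alpha-\alpha|\log n\,(1+X_h).$$
The fitted means change by $O(|\hat\alpha-\alpha|)$, uniformly over $\mathcal F$.

The proof of Lemma 7 applies equally with $|\psi|$ in place of $\psi$. Thus $\max_{h,\psi}\langle1+X_h,|\psi|\rangle_n=O_P(1)$. So $\mathcal J_n$ changes by $O_P(\epsilon_n\log n)$ uniformly on $\mathcal F$, and the first inequality in (21) finishes the proof. ∎

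## 5. The lower bounds

Take the mean of $Z$ to be zero, and let $P_f$ be the law of the observations.

### 5.1 An information bound

**Lemma 8.** *Let $R$ be regular. Let $v\in C_c^\infty(\Omega;\mathbb R^d)$ have Sobolev norm $\|v\|_{H^{(d+3)/2}}\le1$, and let $f_t$ be its flow. Then*
$$\mathrm{KL}(P_{f_1}\,\|\,P_{\rm id})\le C\big(1+n^d\|Dv\|_{L^2}^2\big).$$

*Proof.* Use the convention $u(y)=\int\hat u(\xi)e^{i\xi\cdot y}d\xi$, and put $\sigma=d+\alpha$. The Sobolev bound and Cauchy–Schwarz give
$$\int|\zeta||\hat v(\zeta)|\,d\zeta\le C,\qquad\int\langle\zeta\rangle^{d+2}|\hat v(\zeta)|^2d\zeta\le C. \tag{22}$$
In particular $|Dv|\le C$. So for $0\le t\le1$, the points $y_i=f_t(x_i)$, $x_i\in\Omega_n$, lie in $\Omega$ and are $c/n$-separated. Let $\Sigma_t=(K(y_i-y_j))_{i,j}$.

Take a smooth dyadic partition of unity $\sum_j\chi_0(2^jy)=1$ on $\mathbb R^d\setminus\{0\}$. Put
$$W=\sum_{j_0\le j\le j_1}W_j,\qquad W_j=\chi_0(2^j\cdot)\nabla K.$$
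Choose $j_0$ fixed and $2^{j_1}\asymp n$ so that $W=\nabla K$ for $c/n\le|y|\le\operatorname{diam}\Omega$. Then, for all $i,j$, including $i=j$,
$$(\dot\Sigma_t)_{ij}=W(y_i-y_j)\cdot(v(y_i)-v(y_j)).$$

By regularity and scaling, for every $M$,
$$|\hat W_j(\xi)|+2^j|D\hat W_j(\xi)|\le C_M2^{-j(\sigma-1)}\langle2^{-j}\xi\rangle^{-M}.$$
Summing over $j$ gives
$$|\hat W(\xi)|\le C\langle\xi\rangle^{1-\sigma},\qquad|D\hat W(\xi)|\le C\langle\xi\rangle^{-\sigma}\langle\xi/n\rangle^{-d}. \tag{23}$$

Fourier inversion gives
$$W(y-z)\cdot(v(y)-v(z))=\iint(\hat W(\eta)-\hat W(\xi))\cdot\hat v(\xi-\eta)\,e^{i\xi\cdot y-i\eta\cdot z}\,d\xi\,d\eta.$$
The map $(a_j)\mapsto\sqrt{S(\xi)}\sum_ja_je^{i\xi\cdot y_j}$ is an isometry into $L^2(\mathbb R^d)$ for the inner product defined by $\Sigma_t$. Hence the operator and Hilbert–Schmidt norms of $\Sigma_t^{-1/2}\dot\Sigma_t\Sigma_t^{-1/2}$ are at most those of the integral operator with kernel
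$$T(\xi,\eta)=\frac{(\hat W(\eta)-\hat W(\xi))\cdot\hat v(\zeta)}{\sqrt{S(\xi)S(\eta)}},\qquad\zeta=\xi-\eta.$$

*The region $|\zeta|\le|\xi|/2$.* The mean value theorem and (23) give $|T|\le C|\zeta||\hat v(\zeta)|\langle\xi/n\rangle^{-d}$. By Schur's test and (22), this part has operator norm at most $C$. Its squared Hilbert–Schmidt norm is at most $Cn^d\|Dv\|_{L^2}^2$.

*The remaining region.* Here $|\xi|,|\eta|\le3|\zeta|$, and (23) gives
$$|T|^2\le C|\hat v(\zeta)|^2\langle\zeta\rangle^\sigma\big(\langle\xi\rangle^{2-\sigma}+\langle\eta\rangle^{2-\sigma}\big).$$
Since $\alpha<2$, we have $\int_{|\xi|\le3|\zeta|}\langle\xi\rangle^{2-\sigma}d\xi\le C\langle\zeta\rangle^{2-\alpha}$. By (22), this part has Hilbert–Schmidt norm at most $C$, and hence operator norm at most $C$.

The operator bound gives $e^{-C}\Sigma_0\preceq\Sigma_t\preceq e^C\Sigma_0$. So the eigenvalues $\tau_i$ of $\Sigma_0^{-1}\Sigma_1$ lie in $[e^{-C},e^C]$. Integrating the Hilbert–Schmidt bound over $t$ gives $\sum(\tau_i-1)^2\le C(1+n^d\|Dv\|_{L^2}^2)$. Finally,
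$$\mathrm{KL}(P_{f_1}\,\|\,P_{\rm id})=\tfrac12\sum(\tau_i-1-\log\tau_i)\le C\sum(\tau_i-1)^2.\qquad∎$$

### 5.2 The lower bound in Theorem 2(a)

Fix disjoint balls $B_0,B_1\Subset\Omega$. Fix $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1/2)$. Let $\epsilon>0$ be small.

For $d\ge3$, choose $M\asymp b^{-d}$ disjoint balls $B(z_j,b)\subset B_0$, and put
$$v_j(x)=\epsilon b^s\phi((x-z_j)/b)\,e_1.$$
For $d=2$, let $m=\lfloor(\log_2n)/(2s)\rfloor$. Choose $M\asymp4^m$ disjoint balls $B(z_j,2^{-m})\subset B_0$, and put
$$v_j(x)=\frac\epsilon n\sum_{i=m}^{2m}\phi(2^i(x-z_j))\,e_1.$$
The gradients of these summands are supported in essentially disjoint annuli and have equal $L^2$ norms.

In both cases $\log M\asymp\log n$, and scaling gives
$$\|v_j\|_{C^s}+\|v_j\|_{H^{(d+3)/2}}\le C\epsilon,\qquad n^d\|Dv_j\|_{L^2}^2\le C\epsilon^2\log n,\qquad|v_j(z_j)|=\|v_j\|_\infty\asymp\epsilon r_n.$$
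Indeed, the Sobolev norm is $O(\epsilon b^{s-3/2})$ for $d\ge3$ and $O(\epsilon n^{-1+3/(2s)})$ for $d=2$.

Let $g_j$ be the time-one flow of $v_j$. Gronwall's inequality gives $\|g_j-\mathrm{id}\|_{C^s}\le C\epsilon$, so $g_j\in\mathcal F$ for small $\epsilon$. Also,
$$|g_j(z_j)-z_j-v_j(z_j)|\le\|Dv_j\|_\infty\|v_j\|_\infty,$$
while $g_i(z_j)=z_j$ for $i\ne j$. Hence $\|g_i-g_j\|\ge c\epsilon r_n$.

Rigid motions cannot remove this separation. Suppose $\|g_i-\rho\circ g_j\|\le\delta$. Both flows are the identity on $B_1$, so the affine map $\rho-\mathrm{id}$ is bounded by $\delta$ on $B_1$, and by $C\delta$ on $\Omega$. Thus $\|g_i-g_j\|\le C\delta$. It follows that $\mathsf d(g_i,g_j)\ge c\epsilon r_n$.

By Lemma 8 and Fano's inequality [16, Chapter 2], every test among the $P_{g_j}$ has maximal error probability at least
$$1-\frac{C(1+\epsilon^2\log n)+\log2}{\log M}.$$
This is at least $1/2$ for small $\epsilon$ and large $n$. Since $\mathsf d$ is a pseudometric, every estimator has maximal risk at least $cr_n$. ∎

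### 5.3 The lower bound in Theorem 2(b)

We first construct a regular covariance $R_0$ with $V_0(t)=t^\alpha+O(t^{\alpha+\gamma})$. Start from
$$t^\alpha=c_\alpha\int_0^\infty(1-e^{-ut^2})\,u^{-1-\alpha/2}\,du.$$
Let $u_i\in(0,1)$ and $w_i>0$ be the nodes and weights of the $N$-point Gauss quadrature for $u^{-\alpha/2}du$ on $(0,1)$. Put
$$R_0(t)=c_\alpha\sum_i\frac{w_i}{u_i}e^{-u_it^2}+c_\alpha\int_1^\infty e^{-ut^2}u^{-1-\alpha/2}\,du.$$
This is a mixture of Gaussian covariances. Its spectral density is at least
$$c\int_1^\infty e^{-|\xi|^2/(4u)}u^{-1-(d+\alpha)/2}\,du\ge c\langle\xi\rangle^{-d-\alpha}.$$
The function $V_0(t)-t^\alpha$ extends to an entire function. It is $O(t^{4N+2})$ at zero, because the quadrature is exact up to degree $2N-1$. So, for $N$ and $A$ large, $R_0$ is regular and belongs to $\mathcal R(A)$. Part (a) then gives the lower bound $cr_n$.

For the term $n^{-\gamma}$, take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define $\tau>1$ and $R_1$ by
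$$\tau^\alpha=1+n^{-\gamma},\qquad R_1(\tau t)=R_0(t)-n^{-\gamma}t^\alpha\chi(nt).$$
A dyadic decomposition, as for (23), bounds the Fourier transform of $|y|^\alpha\chi(n|y|)$ by $C(n+|\xi|)^{-d-\alpha}$. The spectral lower bound for $R_0$ therefore shows that $R_1$ is a covariance for large $n$. Moreover,
$$V_1(\tau t)-(\tau t)^\alpha=V_0(t)-t^\alpha-n^{-\gamma}t^\alpha(1-\chi(nt)).$$
The last term is at most $2^\gamma t^{\alpha+\gamma}$ in absolute value, and its derivative of order $2k$ is $O(t^{\alpha-2k})$ uniformly in $n$. Hence $R_1\in\mathcal R(A)$ for a fixed, sufficiently large $A$.

Distances between grid points are either $0$ or at least $1/n$. So the pairs $(R_0,\mathrm{id})$ and $(R_1,\tau\,\mathrm{id})$ give exactly the same law for the observations. Both maps lie in $\mathcal F$ for large $n$, and
$$\mathsf d(\mathrm{id},\tau\,\mathrm{id})\ge\tfrac12(\tau-1)\operatorname{diam}\Omega\ge cn^{-\gamma}.$$
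Every estimator thus has risk at least $cn^{-\gamma}/2$ at one of these two pairs. This completes the proof of Theorem 2. ∎

## References

1. R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* 162 (2015).
2. E. Anderes. On the consistent separation of scale and variance for Gaussian random fields. *Ann. Statist.* 38 (2010), 870–893.
3. E. Anderes and S. Chatterjee. Consistent estimates of deformed isotropic Gaussian random fields on the plane. *Ann. Statist.* 37 (2009), 2324–2350.
4. E. Anderes and M. Stein. Estimating deformations of isotropic Gaussian random fields on the plane. *Ann. Statist.* 36 (2008), 719–741.
5. R. Blumenthal and R. Getoor. Some theorems on stable processes. *Trans. Amer. Math. Soc.* 95 (1960).
6. P. Ciarlet and C. Mardare. Nonlinear Korn inequalities. *J. Math. Pures Appl.* 104 (2015).
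7. M. Clerc and S. Mallat. Estimating deformations of stationary processes. *Ann. Statist.* 31 (2003), 1772–1821.
8. J. Fournier. Identification and isotropy characterization of deformed random fields through excursion sets. arXiv:1705.08318.
9. G. Friesecke, R. James and S. Müller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. *Comm. Pure Appl. Math.* 55 (2002).
10. F. Gehring. The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. *Acta Math.* 130 (1973).
11. X. Guyon and J. León. Convergence en loi des H-variations d'un processus gaussien stationnaire. *Ann. Inst. H. Poincaré* 25 (1989), 265–282.
12. X. Guyon and O. Perrin. Identification of space deformation using linear and superficial quadratic variations. *Statist. Probab. Lett.* 47 (2000), 307–316.
13. G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Lecture Notes in Math.* 1206, Springer, 1986.
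14. Yu. Reshetnyak. Estimates for certain differential operators with finite-dimensional kernel. *Siberian Math. J.* 11 (1970).
15. A. Simas and J. Wallin. Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.
16. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
17. J. Väisälä. *Lectures on n-Dimensional Quasiconformal Mappings.* Lecture Notes in Math. 229, Springer, 1971.
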